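\documentclass[a4paper,reqno]{amsart}
\usepackage[totalwidth=14cm,totalheight=22cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\MA}{\mathrm{MA}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{Step #1}:\ }

\begin{document}

\title[Entire surfaces of constant curvature via two area estimates]{Entire surfaces of constant curvature\\ via two area estimates}
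\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonsante, Seppi and Smillie showed that a regular domain in Minkowski 3-space, other than a wedge, is the domain of dependence of exactly one entire surface of each constant Gaussian curvature $K>0$, and that these surfaces foliate it. We give a short proof of this theorem and of its version for bounded prescribed curvature. Apart from the classical theory of the Monge-Amp\`ere equation, the proof consists of two elementary estimates on the area of a gradient image. The only barrier is the hyperboloid.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\R^{2,1}$ be the space of pairs $(p,t)\in\R^2\times\R$, with the Lorentzian metric $|dp|^2-dt^2$. A surface in $\R^{2,1}$ is \emph{spacelike} when the metric it inherits is positive definite. Our surfaces are connected, have no boundary, and are $C^2$ unless otherwise stated. The \emph{Gaussian curvature} $\kappa$ of a spacelike surface is the determinant of its shape operator, and the surface is called \emph{CGC-$K$} if $\kappa\equiv K$. Its \emph{Gauss map} $G$ is the future unit normal, viewed in the Klein model $\D=\{x\in\R^2:|x|<1\}$ of the hyperbolic plane.

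The \emph{domain of dependence} $\cD_\Sigma$ of a spacelike surface $\Sigma$ consists of the points which lie on no inextendable causal curve disjoint from $\Sigma$. A \emph{regular domain} \cite{Bon} is a nonempty open set which is the intersection of the futures of a family of null planes, not all parallel. It is a \emph{wedge} if two planes suffice. Our purpose is to give a simpler proof of the following results of Bonsante, Seppi and Smillie \cite{BSS}.

\begin{thmx}\label{thm:cgc}
Let $\cD$ be a regular domain other than a wedge, and let $K>0$. Then $\cD$ is the domain of dependence of exactly one properly embedded CGC-$K$ surface $\Sigma_K$.
\end{thmx}

Regular domains are the sets
\[
\cD_\ph=\{(p,t)\,:\,p\cdot\xi-t<\ph(\xi)\ \text{for all }\xi\in\partial\D\}~,
\]
where $\ph:\partial\D\to\R\cup\{+\infty\}$ is lower semicontinuous and finite at two or more points. Call a surface \emph{future-convex} if it is the graph of a convex function. The classification then takes the following form.

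\begin{corx}\label{cor:class}
For each $K>0$, the relation $\cD_\Sigma=\cD=\cD_\ph$ gives bijections between properly embedded future-convex CGC-$K$ surfaces $\Sigma$, regular domains $\cD$ other than wedges, and lower semicontinuous functions $\ph$ which are finite at three or more points.
\end{corx}

\begin{thmx}\label{thm:fol}
The surfaces $\Sigma_K$ of Theorem \ref{thm:cgc}, for $K\in(0,\infty)$, foliate $\cD$. This is the only foliation of $\cD$ by properly embedded surfaces of constant positive Gaussian curvature with domain of dependence $\cD$.
\end{thmx}

Before \cite{BSS}, existence had been obtained by Li \cite{Li} for smooth $\ph$, by Guan, Jian and Schoen \cite{GJS} for Lipschitz data, by Barbot, B\'eguin and Zeghib \cite{BBZ} for domains invariant under a closed surface group, and by Bonsante and Seppi \cite{BS} for bounded $\ph$.

As in \cite{BSS}, these statements come from two theorems on surfaces of variable curvature. Write $\Omega_\ph\subset\D$ for the interior of the convex hull of $\{\ph<+\infty\}$.

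\begin{thmx}\label{thm:gauss}
Let $\Sigma$ be a properly embedded future-convex spacelike surface with $\kappa\geq a>0$. Then $\cD_\Sigma=\cD_\ph$ for a lower semicontinuous $\ph$ which is finite at three or more points, and $G$ is a diffeomorphism from $\Sigma$ onto $\Omega_\ph$.
\end{thmx}

\begin{thmx}\label{thm:mink}
Let $\cD_\ph$ be a regular domain other than a wedge, and let $\psi:\Omega_\ph\to[a,b]$ be continuous, where $0<a\leq b<\infty$. There is exactly one properly embedded spacelike surface $\Sigma$ with $\cD_\Sigma=\cD_\ph$ and $\kappa=\psi\circ G$. It is smooth if $\psi$ is smooth.
\end{thmx}

When $\psi$ is only continuous one cannot expect a $C^2$ solution. In that case $\Sigma$ is a convex $C^1$ surface and the equation is understood in Aleksandrov's sense (Definition \ref{def:weak}).

\subsection*{Strategy of the proofs}
Following \cite{Li}, we look for the support function $u$ of $\Sigma$. On $\Omega=\Omega_\ph$ it must solve
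\[
\det D^2u=\psi^{-1}(1-|x|^2)^{-2}~.
\]
There are two difficulties. One is to control $u$ near $\partial\Omega$, where the data are discontinuous and may be infinite. The other is to show that $u$ has no subgradient on $\partial\Omega$, so that the surface is entire.

In \cite{BSS} the first difficulty is met with a comparison principle for unbounded functions, with the surfaces of revolution of Hano and Nomizu \cite{HN} as barriers along the chords of $\partial\Omega$, and with a further dilation argument for uniqueness. The second is met with a CGC surface over an ideal triangle, which is built from harmonic maps and requires decay estimates for the Bochner equation. Nie and Seppi \cite{NS} later proved a more general theorem, in affine geometry, by Monge-Amp\`ere methods. They give criteria for infinite slope along a boundary segment and at a vertex \cite[\S 8.2]{NS}, and Nie \cite{Nie} has recently extended these to all dimensions by a blow-up argument. Such criteria can replace the harmonic maps, but they do not address the first difficulty.

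We settle each difficulty by measuring the area of a set of subgradients. Let $h$ be the convex envelope of $\ph$. The first estimate is
\[
0\leq h-u\leq \frac{4}{\sqrt a}\,\dist(\cdot,\partial\Omega)^{1/4}~.
\]
To obtain it, we use the hyperboloid to keep a sublevel set of $u$ away from $\partial\D$. That set then has finite Monge-Amp\`ere mass, and the rectangle of slopes in Aleksandrov's maximum principle does the rest. This one inequality gives the image of the Gauss map, the convergence of approximate solutions, the boundary values of their limit, and uniqueness.

The second estimate concerns a point $\xi\in\partial\D$. A subgradient at $\xi$ would bound the gradient uniformly on infinitely many disjoint discs, each carrying a definite amount of Monge-Amp\`ere mass, which is absurd. No other boundary point needs attention, because a support plane of $h$ always touches it over $\partial\D$. Thus the chords of $\partial\Omega$ are never treated separately, and we need no description of $h$ along them. Finally, the foliation follows from the convexity of the height of $\Sigma_K$ as a function of $K^{-1/2}$, with no further compactness argument.

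Several ingredients are borrowed. The exhaustion of $\Omega$ and the comparison with hyperboloids are as in \cite{BS,BSS}. The statement of Proposition \ref{prop:ideal} is essentially the vertex criterion of \cite{NS,Nie}. Its proof uses the same dilations as Nie's, but a direct count replaces the passage to a limit. The reduction to $\partial\D$ is akin to the remark in \cite[\S 2.1]{Nie} that subgradients propagate along a flat boundary piece. The idea of exploiting convexity in the curvature parameter comes from \cite{NS}, where the leaves are shown to be level sets of a convex function. No result of these papers is used in the proofs: we quote only basic convex analysis and the textbook facts in Theorem \ref{thm:classical}.

\subsection*{Organization of the paper}
Sections \ref{sec:prelim} and \ref{sec:ma} set up the standard dictionary between surfaces and convex functions. Section \ref{sec:boundary} contains the first estimate and Theorem \ref{thm:gauss}, and Section \ref{sec:ideal} the second estimate. Theorems \ref{thm:mink} and \ref{thm:cgc} and Corollary \ref{cor:class} are proved in Section \ref{sec:mink}, and Theorem \ref{thm:fol} in Section \ref{sec:fol}. Section \ref{sec:final} comments on the hypotheses.

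\section{Regular domains and spacelike surfaces}\label{sec:prelim}

The material of this section is well known (compare \cite{Bon,BS,BSS}). We include the proofs to keep the paper self-contained.

\subsection{Convex functions}
We refer to \cite[\S\S 10, 12, 23, 25]{Roc} for the following facts. Let $u:\R^2\to\R\cup\{+\infty\}$ be convex and lower semicontinuous, with $\dom u=\{u<+\infty\}$ nonempty. Its Legendre transform $u^*(p)=\sup_x(p\cdot x-u(x))$ satisfies $u^{**}=u$, so $u$ is the supremum of its affine minorants. The set $\partial u(x)$ of subgradients at $x$ is characterized by
\begin{equation}\label{eq:subgradient}
p\in\partial u(x)\iff x\text{ minimizes }y\mapsto u(y)-p\cdot y\iff x\in\partial u^*(p)~.
\end{equation}
In the interior of $\dom u$, the function $u$ is continuous and has a subgradient at every point. A finite convex function is differentiable almost everywhere, and it is $C^1$ if it has only one subgradient at each point.

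If $\dom u\subset\overline\D$, the minimum in \eqref{eq:subgradient} is attained for every $p$, and $u^*$ is finite. We denote by $\cC$ the class of lower semicontinuous convex functions $u$ such that $\dom u$ lies in $\overline\D$ and has nonempty interior.

\subsection{Regular domains}
Let $\ph:\partial\D\to\R\cup\{+\infty\}$ be lower semicontinuous. Its \emph{convex envelope} $h$ is the supremum of all affine functions $A$ on $\R^2$ with $A\leq\ph$ on $\partial\D$.

\begin{lemma}\label{lem:envelope}
The convex envelope has the following properties.
\begin{enumerate}
\item $h=\ph$ on $\partial\D$, and $\dom h$ lies between the convex hull of $\{\ph<+\infty\}$ and its closure. In particular the interior of $\dom h$ is $\Omega_\ph$.
\item $\cD_\ph=\{(p,t):t>h^*(p)\}$. In particular $\cD_\ph$ determines $h$ and $\ph$.
\item An affine function $A\leq h$ which agrees with $h$ at some point also agrees with $h$ at a point of $\partial\D$.
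\end{enumerate}
\end{lemma}

\begin{proof}
Being lower semicontinuous on a compact set, $\ph$ has a lower bound $c_0\in\R$. If $c<\ph(\xi)$, then $c<\ph$ near $\xi$, so $c-N(1-\xi\cdot x)\leq\ph(x)$ on $\partial\D$ for large $N$. Hence $h(\xi)=\ph(\xi)$, and by convexity $h$ is finite on the convex hull of $\{\ph<+\infty\}$. If $x$ is outside the closure of this hull, take an affine function $m$ which is negative on the hull and positive at $x$. Then $h(x)\geq c_0+Nm(x)$ for all $N>0$. This proves (1).

For $A$ affine, $\ph-A$ attains its infimum on $\partial\D$. So $A<\ph$ on $\partial\D$ if and only if $A+\eps\leq h$ for some $\eps>0$. This gives (3), and with $A(x)=p\cdot x-t$ it gives (2).
\end{proof}

The future of a null plane is a half-space $\{p\cdot\xi-t<c\}$ with $\xi\in\partial\D$. Given a regular domain $\cD$, define the lower semicontinuous function $\ph(\xi)=\sup_{(p,t)\in\cD}(p\cdot\xi-t)$. Then $\cD\subset\cD_\ph$ because $\cD$ is open, and $\cD_\ph\subset\cD$ because each half-space defining $\cD$ has $c\geq\ph(\xi)$. By Lemma \ref{lem:envelope}(2), the map $\ph\mapsto\cD_\ph$ is therefore a bijection from lower semicontinuous functions finite at two or more points onto regular domains. Wedges correspond to functions finite at exactly two points. For every other regular domain, $\Omega_\ph\neq\emptyset$ and $h\in\cC$.

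\subsection{Entire surfaces and their domains of dependence}\label{subsec:entire}
Let $\Sigma$ be a properly embedded spacelike surface. The Euclidean metric of $\R^3$ induces a complete metric on $\Sigma$, and the projection $(p,t)\mapsto p$ shrinks its tangent vectors by a factor of at most $\sqrt2$. The projection is thus a covering of $\R^2$, and so a diffeomorphism. In other words $\Sigma$ is \emph{entire}: it is the graph of a function $f:\R^2\to\R$ with $|Df|<1$. Conversely, such graphs are properly embedded. In the coordinate $p$,
\begin{equation}\label{eq:graph}
G=Df~,\qquad \kappa=\frac{\det D^2f}{(1-|Df|^2)^2}~.
\end{equation}
When $f$ is convex, $u=f^*$ is called the \emph{support function} of $\Sigma$. Since $f$ is $1$-Lipschitz, $\dom u\subset\overline\D$.

\begin{lemma}\label{lem:dod}
Let $\Sigma$ be the graph of a convex $C^1$ function $f:\R^2\to\R$ with $|Df|<1$. Let $u=f^*$ and $\ph=u|_{\partial\D}$. Then $\cD_\Sigma=\cD_\ph$.
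\end{lemma}

\begin{proof}
Translating $\Sigma$ by $-(p,t)$ subtracts $p\cdot x-t$ from $u(x)$. So it suffices to show that the origin belongs to $\cD_\Sigma$ exactly when $\ph>0$.

Suppose the origin is in $\cD_\Sigma$, and let $\xi\in\partial\D$. The null line $s\mapsto(s\xi,s)$ meets $\Sigma$, so the strictly increasing function $s-f(s\xi)$ has a zero. It is bounded above by $\ph(\xi)$, whence $\ph(\xi)>0$.

Suppose now that $\ph>0$. The compact set $\{u\leq0\}$ then lies in $\{|x|\leq r\}$ for some $r<1$. An inextendable causal curve through the origin has the form $(\gamma(s),s)$, $s\in\R$, with $|\gamma(s)|\leq|s|$. For $s>0$, write $f(\gamma(s))=\gamma(s)\cdot x-u(x)$ with $x\in\overline\D$. This is less than $s$ if $u(x)>0$. Otherwise it is at most $rs+f(0)$, since $u\geq-f(0)$. Hence $f(\gamma(s))<s$ for large $s$. For $s$ very negative, $f(\gamma(s))\geq f(0)-|Df(0)||s|>s$. So the curve meets $\Sigma$.
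\end{proof}

If $\kappa>0$, then $D^2f$ is everywhere positive definite or everywhere negative definite. In the second case Lemma \ref{lem:dod}, applied to $-f$, shows that $\cD_\Sigma$ is stable under downward vertical translations, so it is not a regular domain. Hence only future-convex entire surfaces need be considered in Theorems \ref{thm:cgc} and \ref{thm:mink}.

\section{Tools from Monge-Amp\`ere theory}\label{sec:ma}

Here we write the curvature equation in terms of the support function and list the results we quote. Throughout the paper,
\[
w(x)=\sqrt{1-|x|^2}~,\qquad d\mu=w^{-4}\,dx\quad\text{on }\D~.
\]
The function $-w$ is the support function of the unit hyperboloid, and $\det D^2(-w)=w^{-4}$.

\subsection{The equation for the support function}
The \emph{Monge-Amp\`ere measure} of a convex function $u$ is $\MA_u(E)=\area(\partial u(E))$. It is unchanged when an affine function is added to $u$, and it equals $\det D^2u\,dx$ where $u$ is $C^2$. For $u\in\cC$ we use this definition for all Borel sets $E\subset\R^2$, \emph{including those which meet the boundary of $\dom u$}. It still defines a measure: by \eqref{eq:subgradient}, it is the push-forward of Lebesgue measure under the almost everywhere defined map $Du^*$.

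Let $u=f^*$ be the support function of a future-convex entire surface $\Sigma$. Then $\partial u(E)=(Df)^{-1}(E)$ by \eqref{eq:subgradient}. If $\kappa>0$, then $G=Df$ is a diffeomorphism onto an open subset of $\D$. By \eqref{eq:graph} and a change of variables, the equation $\kappa=\psi\circ G$, for $\psi$ positive and continuous, is then equivalent to
\begin{equation}\label{eq:ma}
\MA_u(E)=\int_{E\cap G(\Sigma)}\psi^{-1}\,d\mu\qquad\text{for all Borel sets }E~.
\end{equation}

\begin{defi}\label{def:weak}
A future-convex entire spacelike surface of class $C^1$ satisfies $\kappa=\psi\circ G$ \emph{in Aleksandrov's sense} if $\psi$ is defined on $G(\Sigma)$ and \eqref{eq:ma} holds.
\end{defi}

\subsection{Classical results}

\begin{theorem}\label{thm:classical}
Let $U\subset\R^2$ be a bounded convex open set, and let $u,v,u_n:U\to\R$ be convex.
\begin{enumerate}
\item \emph{(Comparison, \cite[Theorem 1.4.6]{Gut}.)} If $\MA_u\leq\MA_v$ and $\liminf_{x\to\partial U}(u-v)\geq0$, then $u\geq v$.
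\item \emph{(Dirichlet problem, \cite[Theorem 1.6.2]{Gut}.)} If $U$ is strictly convex, then every finite Borel measure on $U$ is the Monge-Amp\`ere measure of a convex function in $C^0(\overline U)$ with any prescribed continuous boundary values.
\item \emph{(Stability, \cite[Lemma 1.2.3]{Gut}.)} If $u_n\to u$ locally uniformly, then $\MA_{u_n}\to\MA_u$ weakly.
\item \emph{(Interior regularity in the plane, \cite[Theorem 3.1 and Remark 3.2]{TW}.)} If $\MA_u$ has a positive continuous density, then $u$ is strictly convex. If the density is also smooth, so is $u$.
\end{enumerate}
\end{theorem}

Part (1) is usually stated for functions continuous on $\overline U$. The form above follows by applying that statement to $u+\eps$ and $v$ on large relatively compact convex subdomains.

\section{Boundary values and the Gauss map}\label{sec:boundary}

This section contains the first area estimate. We state it so that it applies both to support functions of entire surfaces and to solutions of Dirichlet problems on subdomains.

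\subsection{The first area estimate}

\begin{prop}\label{prop:lower}
Let $u\in\cC$, let $A$ be an affine function with $A\leq u$ on $\partial\D$, and suppose that $\MA_u\leq a^{-1}\mu$ on the set $\{u<A\}\subset\D$. Then
\begin{equation}\label{eq:hyp}
u\geq A-\frac{w}{\sqrt a}\qquad\text{on }\overline\D~.
\end{equation}
Moreover, if $\Omega\subset\D$ is a convex open set with $\dom u\subset\overline\Omega$, then
\begin{equation}\label{eq:holder}
u\geq A-\frac4{\sqrt a}\dist(\cdot,\partial\Omega)^{1/4}\qquad\text{on }\overline\Omega~.
\end{equation}
\end{prop}

\begin{proof}
Subtracting $A$ from $u$, we may assume $A=0$.

\step{1} Fix $\lambda>1/\sqrt a$ and $\eps>0$. Put $v=-\lambda w-\eps$ and $Z=\{x\in\overline\D:u(x)<v(x)\}$. The set $Z$ lies in $\{u\leq-\eps\}$, which is a compact subset of $\D$, so $\mu(Z)<\infty$.

Let $x\in Z$ and let $L$ be the affine function tangent to $v$ at $x$. Since $u-L$ is negative at $x$, any minimum point $y$ of $u-L$ satisfies $u(y)<L(y)\leq v(y)$. Thus $y\in Z$ and $Dv(x)\in\partial u(y)$. So $Dv(Z)\subset\partial u(Z)$, and
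\[
\lambda^2\mu(Z)=\MA_v(Z)\leq\MA_u(Z)\leq a^{-1}\mu(Z)~.
\]
It follows that $\mu(Z)=0$. Now let $B$ be a disc on which $u$ is bounded. If $Z$ contained a point $x$, then by convexity of $u$ and continuity of $v$ it would contain the disc $(1-s)x+sB$ for small $s>0$. Hence $Z$ is empty. Letting $\eps\to0$ and $\lambda\to1/\sqrt a$ gives \eqref{eq:hyp}.

\step{2} Let $x\in\overline\Omega$ be a point where $u$ is negative. Write $u(x)=-2\eps$ and put $S=\{u<-\eps\}$. By \eqref{eq:hyp} we have $w>\eps\sqrt a$ on $S$. Integrating in polar coordinates,
\begin{equation}\label{eq:mass}
\MA_u(S)\leq\frac1a\int_{\{w>\eps\sqrt a\}}w^{-4}\leq\frac{\pi}{a^2\eps^2}~.
\end{equation}

Take any $d>\dist(x,\partial\Omega)$. Using a support line of $\Omega$ at a boundary point nearest to $x$, rotate the coordinates so that $y_1-x_1<d$ for all $y\in\overline\Omega$. We also have $|y_2-x_2|\leq2$ there. Hence every $p$ in the rectangle
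\[
R=\Big(0,\frac{\eps}{2d}\Big)\times\Big(-\frac\eps4,\frac\eps4\Big)
\]
satisfies $p\cdot(y-x)<\eps$ for all $y\in\dom u$. At a point $y$ minimizing $u(y)-p\cdot y$ we get
\[
u(y)\leq u(x)+p\cdot(y-x)<-\eps~.
\]
Therefore $R\subset\partial u(S)$, and \eqref{eq:mass} yields $\eps^2/(4d)\leq\pi/(a^2\eps^2)$. As $4\pi<16$, this gives $-u(x)=2\eps\leq4d^{1/4}/\sqrt a$. Let $d$ decrease to $\dist(x,\partial\Omega)$ to obtain \eqref{eq:holder}.
\end{proof}

\begin{cor}\label{cor:estimate}
Let $u\in\cC$ satisfy $\MA_u\leq a^{-1}\mu$ on $\D$. Let $h$ be the convex envelope of $\ph=u|_{\partial\D}$, and let $\Omega=\Omega_\ph$. Then $\Omega$ is the interior of $\dom u$, we have $u=h$ outside $\Omega$, and
\begin{equation}\label{eq:main}
0\leq h-u\leq\frac4{\sqrt a}\dist(\cdot,\partial\Omega)^{1/4}\qquad\text{in }\Omega~.
\end{equation}
\end{cor}

\begin{proof}
Every affine minorant of $u$ is at most $\ph$ on $\partial\D$, so $u\leq h$. Taking the supremum of \eqref{eq:hyp} over all affine $A\leq\ph$ gives $u\geq h-w/\sqrt a$ on $\overline\D$. Thus $\dom u=\dom h$. By Lemma \ref{lem:envelope}(1) the interior of this convex set is $\Omega$. So $\Omega$ is nonempty and $\dom u\subset\overline\Omega$. Taking the supremum of \eqref{eq:holder} over the same functions $A$ now gives \eqref{eq:main}, and also $u=h$ on $\partial\Omega$.
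\end{proof}

\subsection{Image of the Gauss map}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
We know that $G$ is a diffeomorphism onto an open set. By \eqref{eq:subgradient}, $G(\Sigma)$ is the set of points where the support function $u$ has a subgradient. It therefore lies in $\dom u$ and contains the interior of $\dom u$. Being open, it equals this interior, and in particular $u\in\cC$. By \eqref{eq:ma}, $\MA_u\leq a^{-1}\mu$ on $\D$. So Corollary \ref{cor:estimate} gives $G(\Sigma)=\Omega_\ph$, where $\ph=u|_{\partial\D}$. Since $\Omega_\ph$ is nonempty, $\ph$ is finite at three or more points. Finally, $\cD_\Sigma=\cD_\ph$ by Lemma \ref{lem:dod}.
\end{proof}

\section{Support planes at ideal points}\label{sec:ideal}

We turn to the second area estimate, which is where the upper bound on the curvature enters. Geometrically, it says that the graph of $u^*$ touches none of its null support planes.

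\begin{prop}\label{prop:ideal}
Let $u\in\cC$ satisfy $\MA_u\geq b^{-1}\mu$ on the interior $\Omega$ of $\dom u$. Then $u$ has no subgradient at any point of $\partial\D$.
\end{prop}

\begin{proof}
Suppose $u$ has a subgradient at $\xi\in\partial\D$. After subtracting an affine function, $u\geq0$ and $u(\xi)=0$. Fix a closed disc in $\Omega$, with centre $z$ and radius $2r$, and let $M$ be the maximum of $u$ on it. For $0<s\leq1$, let $B_s\subset B_s'$ be the closed discs with centre $(1-s)\xi+sz$ and radii $sr$ and $2sr$. By convexity, $B'_s\subset\Omega$ and $0\leq u\leq sM$ on $B_s'$.

If $x\in B_s$ and $0\neq p\in\partial u(x)$, then
\[
sr|p|\leq u\Big(x+sr\frac p{|p|}\Big)-u(x)\leq sM~.
\]
So $|p|\leq M/r$ for every $s$, and consequently
\begin{equation}\label{eq:finite}
\MA_u\Big(\bigcup_{0<s\leq1}B_s\Big)\leq\frac{\pi M^2}{r^2}~.
\end{equation}
On the other hand, $w(x)^2\leq2|x-\xi|\leq4s$ on $B_s$. Hence
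\[
\MA_u(B_s)\geq\frac{\pi s^2r^2}{b\,(4s)^2}=\frac{\pi r^2}{16\,b}~,
\]
which does not depend on $s$. The discs $B_s$ avoid $\xi$ and shrink to $\xi$ as $s\to0$, so we can choose infinitely many of them which are pairwise disjoint. This contradicts \eqref{eq:finite}.
\end{proof}

\section{Solution of the Minkowski problem}\label{sec:mink}

In this section we prove Theorem \ref{thm:mink}. Let $\ph$ and $\psi$ be as in its statement, let $\Omega=\Omega_\ph$, and let $h\in\cC$ be the convex envelope of $\ph$.

\subsection{Existence and entireness}

\begin{proof}[Proof of the existence part of Theorem \ref{thm:mink}]
We construct the support function first, and then the surface.

\step{1} Exhaust $\Omega$ by an increasing sequence of relatively compact, strictly convex open sets $\Omega_n$, for instance sublevel sets of $|x|^2-\log\dist(x,\partial\Omega)$. By Theorem \ref{thm:classical}(2) there are convex functions $u_n\in C^0(\overline\Omega_n)$ with
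\[
\MA_{u_n}=\psi^{-1}\mu\ \text{ in }\Omega_n~,\qquad u_n=h\ \text{ on }\partial\Omega_n~.
\]
We claim that
\begin{equation}\label{eq:approx}
0\leq h-u_n\leq\frac4{\sqrt a}\dist(\cdot,\partial\Omega)^{1/4}\qquad\text{in }\Omega_n~.
\end{equation}

By Lemma \ref{lem:envelope}(3), a subgradient $p$ of $h$ at a point of $\Omega$ is also a subgradient at a point of $\partial\D$. By \eqref{eq:subgradient}, $h^*$ is then not differentiable at $p$. Hence $\MA_h=0$ in $\Omega$, and comparison gives $u_n\leq h$.

For the other inequality, extend $u_n$ by $+\infty$ outside $\overline\Omega_n$, so that $u_n\in\cC$. If $A$ is affine and $A\leq h$, then $\{u_n<A\}\subset\Omega_n$. So Proposition \ref{prop:lower} applies to $u_n$ and $A$. Taking the supremum of \eqref{eq:holder} over $A$ proves the claim.

\step{2} By \eqref{eq:approx} the convex functions $u_n$ are locally uniformly bounded in $\Omega$, so a subsequence converges locally uniformly to a convex function $u:\Omega\to\R$. The limit satisfies \eqref{eq:main}, and $\MA_u=\psi^{-1}\mu$ in $\Omega$ by stability.

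Extend $u$ to an element of $\cC$ by taking the closure of its epigraph. For $x\in\partial\Omega$ we have
\[
u(x)=\liminf_{\Omega\ni y\to x}u(y)=\liminf_{\Omega\ni y\to x}h(y)=h(x)~.
\]
The second equality comes from \eqref{eq:main}. In the third, one inequality is the lower semicontinuity of $h$, and the other is its convexity along a segment joining $x$ to a point of $\Omega$. Both $u$ and $h$ are infinite off $\overline\Omega$. Thus $u=h$ outside $\Omega$, and in particular $u=\ph$ on $\partial\D$.

\step{3} We show that $u$ has no subgradient outside $\Omega$. Otherwise, some affine function $A\leq u\leq h$ satisfies $A(x)=u(x)=h(x)$ at a point $x\notin\Omega$. By Lemma \ref{lem:envelope}(3), $A(\xi)=h(\xi)=u(\xi)$ for some $\xi\in\partial\D$. This contradicts Proposition \ref{prop:ideal}.

\step{4} Let $f=u^*$. For every $p\in\R^2$, the minimum points of $u(x)-p\cdot x$ form a nonempty convex set. This set lies in $\Omega$ by Step 3, and it is a single point because $u$ is strictly convex there, by Theorem \ref{thm:classical}(4). So $f$ is $C^1$ on $\R^2$, and $Df(\R^2)=\Omega\subset\D$ by \eqref{eq:subgradient}.

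The graph $\Sigma$ of $f$ is therefore an entire spacelike surface. Its support function is $u$, it satisfies \eqref{eq:ma}, and $\cD_\Sigma=\cD_\ph$ by Lemma \ref{lem:dod}. If $\psi$ is smooth, then $u$ is smooth in $\Omega$ with $\det D^2u>0$. In that case $Df=(Du)^{-1}$ is smooth, and $\kappa=\psi\circ G$ holds pointwise.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of the uniqueness part of Theorem \ref{thm:mink}]
By Section \ref{subsec:entire}, any solution $\Sigma$ is entire and future-convex. Its support function $u$ equals $\ph$ on $\partial\D$, by Lemmas \ref{lem:dod} and \ref{lem:envelope}(2). Hence $u$ is finite on $\Omega$, so $u\in\cC$ and $\Omega\subset G(\Sigma)$. By \eqref{eq:ma}, $\MA_u=\psi^{-1}\mu$ in $\Omega$, and Corollary \ref{cor:estimate} applies to $u$.

Let $u_1$ and $u_2$ be the support functions of two solutions. Both equal $h$ outside $\Omega$. In $\Omega$ they have the same Monge-Amp\`ere measure, and $u_1-u_2$ tends to zero at $\partial\Omega$ by \eqref{eq:main}. Comparison gives $u_1=u_2$, so the graphs of $u_1^*$ and $u_2^*$ coincide.
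\end{proof}

\subsection{The case of constant curvature}

\begin{proof}[Proof of Theorem \ref{thm:cgc} and Corollary \ref{cor:class}]
Write $\cD=\cD_\ph$. A properly embedded CGC-$K$ surface with domain of dependence $\cD$ is future-convex, and by Theorem \ref{thm:gauss} its Gauss map has image $\Omega_\ph$. So Theorem \ref{thm:cgc} is the case $\psi\equiv K$ of Theorem \ref{thm:mink}. Theorem \ref{thm:gauss} also shows that the domain of dependence of every properly embedded future-convex CGC-$K$ surface is a regular domain other than a wedge. Together with the bijection $\ph\mapsto\cD_\ph$ of Section \ref{sec:prelim}, this gives Corollary \ref{cor:class}.
\end{proof}

\section{The foliation by CGC surfaces}\label{sec:fol}

It remains to see how the surfaces $\Sigma_K$ move as $K$ varies.

\begin{proof}[Proof of Theorem \ref{thm:fol}]
Write $\cD=\cD_\ph$, with $h$ and $\Omega$ as before. For $\tau>0$, let $f_\tau$ be the function whose graph is $\Sigma_K$ with $K=\tau^{-2}$, and let $u_\tau=f_\tau^*$. Then $\sqrt{\det D^2u_\tau}=\tau w^{-2}$ in $\Omega$.

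\step{1} We show that $f_\tau(p)$ is a convex function of $\tau$. Let $\tau=(1-\theta)\tau_0+\theta\tau_1$ with $0<\theta<1$, and put $v=(1-\theta)u_{\tau_0}+\theta u_{\tau_1}$. Since $\sqrt{\det}$ is concave on positive definite $2\times2$ matrices, $\det D^2v\geq\det D^2u_\tau$ in $\Omega$. By Corollary \ref{cor:estimate}, $u_\tau-v$ tends to zero at $\partial\Omega$, and $u_\tau=v=h$ outside $\Omega$. Comparison gives $u_\tau\geq v$ everywhere. Hence
\[
f_\tau\leq v^*\leq(1-\theta)f_{\tau_0}+\theta f_{\tau_1}~.
\]

\step{2} Fix $p$ and consider the convex function $g(\tau)=f_\tau(p)-h^*(p)$. It is positive, because $\Sigma_K$ lies in its domain of dependence $\cD=\{t>h^*(p)\}$. Corollary \ref{cor:estimate} gives $u_\tau\geq h-4\tau$, so $g(\tau)\leq4\tau$. Since $g$ is convex and tends to zero as $\tau\to0$, the positive ratio $g(\tau)/\tau$ is nondecreasing. Thus $g$ is an increasing homeomorphism of $(0,\infty)$.

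It follows that $(p,\tau)\mapsto(p,f_\tau(p))$ is a bijection from $\R^2\times(0,\infty)$ onto $\cD$. It is continuous, because $f_\tau(p)$ is continuous in $\tau$ and $1$-Lipschitz in $p$. By invariance of domain it is a homeomorphism, and it takes the horizontal planes to the surfaces $\Sigma_K$.

Finally, by Theorem \ref{thm:cgc}, each leaf of any foliation as in the statement is one of the surfaces $\Sigma_K$. This gives uniqueness.
\end{proof}

\section{Final remarks}\label{sec:final}

We close with two comments on the hypotheses. First, uniqueness in Theorem \ref{thm:fol} refers to leaves whose domain of dependence is $\cD$, as it does in \cite{BSS}. This condition cannot be dropped: the hyperboloids $t=\tau+\sqrt{\tau^2+|p|^2}$ and the hyperboloids $t=\sqrt{\tau^2+|p|^2}$, for $\tau>0$, form two different foliations of the cone $\{t>|p|\}$.

Second, the proof of Proposition \ref{prop:ideal} shows why the theorem is special to surfaces. In $\R^{n,1}$ the measure $\mu$ has density $w^{-n-2}$, so $\mu(B_s)$ is of order $s^{(n-2)/2}$. The sum over $s=2^{-k}$ diverges for $n=2$ but converges for $n\geq3$. This is consistent with the examples of Bonsante and Fillastre \cite{BF}, in which the solution touches the boundary of the regular domain when $n\geq3$.

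\end{document}
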